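\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\pconv}{\rightsquigarrow}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\x}{\times}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title[Uniqueness of maximal immediate extensions]{A short proof of the uniqueness of maximal immediate extensions of valued differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Dries and Pynn-Coates proved that a valued differential field with small derivation and linearly surjective residue field has a unique maximal immediate extension, provided its value group is the union of its convex subgroups of finite rank.
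We give a short proof that needs no coarsening, no specialization, and no reduction to the monotone case.
The hypothesis on the value group enters only through one elementary lemma, which remains true for all value groups by the Equalizer Theorem.
The same proof therefore establishes the uniqueness conjecture of Aschenbrenner, van den Dries, and van der Hoeven in general.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Our subject is the differential analogue of Kaplansky's theorem \cite{kaplansky} that a valued field of equicharacteristic $0$ has only one maximal immediate extension.
We use the terminology of \cite{adh}.
Let $K$ be a valued field of equicharacteristic $0$, with valuation $v\colon K^\x\to\Gamma$ onto its value group, valuation ring $\mathcal O$, and residue field $\bm k$.
Let $K$ also carry a derivation that is \emph{small}, meaning that it maps the maximal ideal of $\mathcal O$ into itself.
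Then $\mathcal O$ is closed under the derivation \cite[Lemma~4.4.2]{adh}, and $\bm k$ becomes a differential field.
It is called \emph{linearly surjective} if every nonzero linear differential operator over $\bm k$ maps $\bm k$ onto $\bm k$; this forces its derivation to be nontrivial.

All \emph{extensions} of $K$ below are valued differential fields with small derivation, and embeddings respect both valuation and derivation.
An extension is \emph{immediate} if it enlarges neither $\Gamma$ nor $\bm k$.
If $K$ is its own only immediate extension, it is \emph{maximal}.
If it is its own only differentially algebraic (\emph{d-algebraic}) immediate extension, it is \emph{d-algebraically maximal}.
We prove:

\begin{thm}\label{main}
Suppose $\bm k$ is linearly surjective. Then, up to isomorphism over $K$, there is just one maximal immediate extension of $K$, and just one d-algebraically maximal d-algebraic immediate extension of $K$.
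\end{thm}

\noindent
Existence is a matter of Zorn's lemma, so the content is uniqueness, which for maximal immediate extensions is conjectured in \cite{maximext}.
The monotone case is \cite[Theorem~7.4.3]{adh}, building on work of Scanlon \cite{scanlon}.
The main theorem of van den Dries and Pynn-Coates \cite[Theorem~1.1]{dpc} is the case where
\begin{equation}\tag{FR}\label{FR}
\text{$\Gamma$ is the union of its convex subgroups of finite archimedean rank.}
\end{equation}
Pynn-Coates \cite{pc} later treated asymptotic $K$ with any value group.
To our knowledge the general case is new.
Our proof is the same with or without \eqref{FR}, except in Lemma~\ref{equalize}.
Under \eqref{FR} that lemma takes a few lines, and for other $\Gamma$ we quote the Equalizer Theorem of \cite{adh}.

As in \cite[\S7.4]{adh} and \cite{dpc}, the crux is to show that a minimal differential polynomial $G$ of a divergent pseudocauchy sequence has dominant degree $d=1$ in the cut of that sequence.
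In \cite{dpc} this is deduced from the monotone case by induction on the rank, by following $G$ and its minimality through coarsenings and specializations.
In \cite{pc} it is obtained from Newton diagrams, unravellers, and a slowdown lemma, after the model of \cite[Chapters~13, 14]{adh}.

If $d\ges 2$, one would like to take $d-1$ partial derivatives of $G$ and so contradict minimality.
This is the classical Tschirnhaus device, and it is also used in \cite[\S14.4]{adh} and \cite{pc}.
The obstacle is that partial differentiation does not commute with the rescalings $Y\mapsto gY$, so each term of the sequence calls for a different derivative.
Our observation is that one rescaling serves all terms at once: expand $G$ at a pseudolimit, and choose the scale at which the parts of degrees $d$ and $d-1$ have the same valuation.
This scale is automatically finer than all scales of the sequence, and since the two degrees are consecutive it requires no divisibility of $\Gamma$.

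Section~\ref{sec:prelim} states the background we take from \cite{adh}, on which \cite{dpc} rests as well.
Section~\ref{sec:dhc} contains the new argument.
Section~\ref{sec:main} deduces Theorem~\ref{main} along the lines of \cite[\S7.4]{adh} and \cite[\S4]{dpc}.
No result of \cite{dpc} or \cite{pc} is used in the proof.

\subsection*{Additional notations and conventions}
We write $a\prece b$, $a\prec b$, $a\asymp b$ for $va\ges vb$, $va>vb$, $va=vb$, respectively, and $\bar a$ for the residue of $a\prece 1$.
For $\alpha,\beta\in\Gamma$, the notation $\alpha=o(\beta)$ means that $n|\alpha|<|\beta|$ for all $n\ges1$.

Let $P\in K\{Y\}=K[Y,Y',Y'',\dots]$ be nonzero.
Its homogeneous part of degree $i$ is $P_i$, so $P_0=P(0)$.
The least valuation of a coefficient of $P$ is denoted by $v(P)$, and this gives meaning to $\prece$, $\prec$, $\asymp$ for differential polynomials.
The \emph{dominant degree} $\ddeg P$ is the largest $i$ with $P_i\asymp P$.
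Thus $\ddeg P\ges1$ whenever $P_0\prece P_1$.
The \emph{complexity} of $P\notin K$ is the triple consisting of its order $r$, its degree in $Y^{(r)}$, and its total degree; such triples are compared lexicographically.
For $a\in K$ and $g\in K^\x$ we put
\[
P_{+a}=P(a+Y),\qquad P_{\x g}=P(gY),\qquad P_{+a,\x g}=P(a+gY)=(P_{\x g})_{+a/g}.
\]
Passing from $P$ to $P_{\x g}$ is a triangular linear change of the variables $Y,Y',\dots$, so it preserves complexity, and $(P_{\x g})_i=(P_i)_{\x g}$.

For pseudocauchy sequences (\emph{pc-sequences}), their equivalence, and pseudoconvergence $\pconv$, see \cite[\S2.2]{adh}.
A pc-sequence $(a_\rho)$ in $K$ is \emph{divergent} if no element of $K$ is a pseudolimit of it.
It is of \emph{d-algebraic type} over $K$ if $G(b_\sigma)\pconv0$ for some $G\in K\{Y\}$ and some pc-sequence $(b_\sigma)$ in $K$ equivalent to $(a_\rho)$.
Such a $G$ of least complexity is a \emph{minimal differential polynomial} of $(a_\rho)$ over $K$.
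If there is no such $G$, then $(a_\rho)$ is of \emph{d-transcendental type} over $K$.

\section{Preliminaries}\label{sec:prelim}

\noindent
For the rest of the paper the derivation of $\bm k$ is nontrivial.
We also assume $\Gamma\neq\{0\}$, since otherwise $K$ has no proper immediate extension.
We rely on the following three facts.

\begin{fact}[{\cite[Lemma~4.5.1, Corollaries 6.1.3 and 6.6.7]{adh}}]\label{conj}
Let $P\in K\{Y\}$ be nonzero and $g,h\in K^\x$.
\begin{enumerate}
\item The value $v(P_{\x g})$ depends only on $\gamma=vg$. We denote it by $v_P(\gamma)$.
\item If $P$ is homogeneous of degree $d$ and $\alpha\neq\beta$ in $\Gamma$, then
\[
v_P(\alpha)-v_P(\beta)\ =\ d\,(\alpha-\beta)+o(\alpha-\beta).
\]
\item If $h\prece g$, then $\ddeg P_{\x h}\les\ddeg P_{\x g}$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemmas 6.9.1 and 6.9.3]{adh}}]\label{ext}
Let $(a_\rho)$ be a divergent pc-sequence in $K$.
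\begin{enumerate}
\item If $(a_\rho)$ is of d-transcendental type over $K$, then there is an immediate extension $K\langle a\rangle$ with $a_\rho\pconv a$ and $a$ d-transcendental over $K$. For each pseudolimit $b$ of $(a_\rho)$ in an extension $L$ of $K$, some $K$-embedding $K\langle a\rangle\to L$ maps $a$ to $b$.
\item If $G$ is a minimal differential polynomial of $(a_\rho)$ over $K$, then there is an immediate extension $K\langle a\rangle$ with $a_\rho\pconv a$ and $G(a)=0$. For each pseudolimit $b$ of $(a_\rho)$ with $G(b)=0$ in an extension $L$ of $K$, some $K$-embedding $K\langle a\rangle\to L$ maps $a$ to $b$.
\end{enumerate}
\end{fact}

\noindent
Hence if $K$ is maximal, all pc-sequences in $K$ have pseudolimits in $K$, and if $K$ is d-algebraically maximal, those of d-algebraic type do.
The third fact is the differential version of Hensel's lemma.

\begin{fact}[{\cite[Theorem~7.0.1 and Lemma~7.1.1]{adh}}]\label{hensel}
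If $K$ is d-algebraically maximal and $\bm k$ is linearly surjective, then every nonzero $P\in K\{Y\}$ with $\ddeg P=1$ has a zero in $\mathcal O$.
\end{fact}

\subsection*{Dominant degree in a cut}
Until the end of \S\ref{sec:dhc}, fix a divergent pc-sequence $(a_\rho)$ in $K$ and a pseudolimit $a$ of it in an immediate extension $L$ of $K$; Fact~\ref{ext} provides one.
After dropping initial terms, the values $\gamma_\rho:=v(a-a_\rho)\in\Gamma$ are strictly increasing.
Choose $g_\rho\in K^\x$ with $vg_\rho=\gamma_\rho$.
A pc-sequence $(b_\sigma)$ in $K$ is equivalent to $(a_\rho)$ exactly when $b_\sigma\pconv a$ and the values $v(a-b_\sigma)$, for large $\sigma$, and the $\gamma_\rho$ are cofinal in each other \cite[Lemma~2.2.17]{adh}.

For nonzero $P\in K\{Y\}$, the natural numbers $\ddeg P_{+a,\x g_\rho}$ are nonincreasing in $\rho$ by Fact~\ref{conj}(3).
We denote their eventual value by $\ddeg_{\bm a}P$.
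By \cite[Corollary~6.6.6]{adh} this is the \emph{dominant degree in the cut} of \cite{dpc}.
The next lemma is known in substance (compare \cite[\S6.8]{adh} and \cite[\S2]{pc}), and we include a proof.

\begin{lem}\label{vanish}
Let $P\in K\{Y\}$ be nonzero. Then $\ddeg_{\bm a}P\ges1$ if and only if $P(b_\sigma)\pconv0$ for some pc-sequence $(b_\sigma)$ in $K$ equivalent to $(a_\rho)$.
\end{lem}
\begin{proof}
Put $Q=P_{+a}$.
If $\ddeg Q_{\x g_\rho}=0$ for some $\rho$, then $P(y)\asymp P(a)$ whenever $y-a\prece g_\rho$.
So $v(P(b_\sigma))$ is eventually constant for each $(b_\sigma)$ equivalent to $(a_\rho)$, and $P(b_\sigma)\not\pconv0$.

Suppose instead that $\ddeg Q_{\x g_\rho}\ges1$ for all $\rho$.
Then $v_Q(\gamma_\rho)$ is the minimum of the $v_{Q_i}(\gamma_\rho)$ with $i\ges1$ and $Q_i\neq0$, so it is strictly increasing in $\rho$ by Fact~\ref{conj}(2).
Given $\rho$, divide $Q_{\x g_\rho}$ by an element of valuation $v_Q(\gamma_\rho)$, and let $R\in\bm k\{Y\}\setminus\{0\}$ be the reduction of the result.
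Since the derivation of $\bm k$ is nontrivial, no nonzero differential polynomial vanishes on all of $\bm k$ \cite[\S4.2]{adh}, so there is $u\in\mathcal O$ with $\bar uR(\bar u)\neq0$.
Set $b_\rho=a_{\rho+1}+ug_\rho\in K$.
Then $(b_\rho-a)/g_\rho$ has residue $\bar u$, whence $v(b_\rho-a)=\gamma_\rho$ and $v(P(b_\rho))=v_Q(\gamma_\rho)$.
Thus $(b_\rho)$ is a pc-sequence equivalent to $(a_\rho)$, and $P(b_\rho)\pconv0$.
\end{proof}

\section{The differential-henselian configuration property}\label{sec:dhc}

\noindent
The property in the title, introduced in \cite{dpc}, is the conclusion of Proposition~\ref{degone} below.
We start with the only step in which the nature of $\Gamma$ plays a role.

\begin{lem}\label{equalize}
Let $P,Q\in K\{Y\}$ be nonzero and homogeneous of degrees $d\ges1$ and $d-1$.
Then the function $f=v_P-v_Q\colon\Gamma\to\Gamma$ is strictly increasing and has a zero.
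\end{lem}
\begin{proof}
Fact~\ref{conj}(2) gives $f(\alpha)-f(\beta)=(\alpha-\beta)+o(\alpha-\beta)$ for $\alpha\neq\beta$.
So $f$ is strictly increasing, and $f\big(\beta-f(\beta)\big)=o\big(f(\beta)\big)$ whenever $f(\beta)\neq0$.
If $f$ had no zero, then $\beta_0=0$, $\beta_{n+1}=\beta_n-f(\beta_n)$ would yield nonzero elements $f(\beta_0),f(\beta_1),\dots$ of strictly decreasing archimedean classes.
Under \eqref{FR} this is impossible, as $f(\beta_0)$ lies in a convex subgroup of finite rank.

For arbitrary $\Gamma$, apply the Equalizer Theorem \cite[Theorem~6.0.1]{adh} with $e=d-1$.
It states that if $P,Q$ are nonzero and homogeneous of degrees $d>e$ and $(d-e)\Gamma=\Gamma$, then $v_P(\alpha)=v_Q(\alpha)$ for a unique $\alpha\in\Gamma$.
\end{proof}

\begin{cor}\label{scale}
Let $G\in K\{Y\}$ be nonzero with $d:=\ddeg_{\bm a}G\ges1$, put $P=G_{+a}$, and suppose $P_{d-1}\neq0$.
Then there is $h\in K^\x$ such that $(P_{\x h})_d\asymp(P_{\x h})_{d-1}$ and $h\prec g_\rho$ for all $\rho$.
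\end{cor}
\begin{proof}
For all large $\rho$ we have $\ddeg P_{\x g_\rho}=d$, so $P_d\neq0$ and $v_{P_d}(\gamma_\rho)\les v_{P_{d-1}}(\gamma_\rho)$.
Apply Lemma~\ref{equalize} in $L$, whose value group is $\Gamma$, and let $\alpha$ be the zero of the strictly increasing function $v_{P_d}-v_{P_{d-1}}$.
Then $\gamma_\rho\les\alpha$ for all large $\rho$, hence $\gamma_\rho<\alpha$ for all $\rho$.
Take $h\in K^\x$ with $vh=\alpha$.
\end{proof}

\begin{prop}\label{degone}
If $G$ is a minimal differential polynomial of $(a_\rho)$ over $K$, then $\ddeg_{\bm a}G=1$.
\end{prop}
\begin{proof}
Put $d=\ddeg_{\bm a}G$ and $P=G_{+a}$.
We have $d\ges1$ by Lemma~\ref{vanish}; suppose $d\ges2$.
If $P_{d-1}\neq0$, take $h$ as in Corollary~\ref{scale}, and if $P_{d-1}=0$, take $h=1$.
In both cases $Q:=P_{\x h}$ satisfies $Q_{d-1}\prece Q_d\neq0$.

Choose a monomial $Y^{(i_1)}\cdots Y^{(i_d)}$ whose coefficient $c$ in $Q$ satisfies $c\asymp Q_d$, and let
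\[
\Delta\ =\ \frac{\partial}{\partial Y^{(i_2)}}\cdots\frac{\partial}{\partial Y^{(i_d)}}.
\]
The coefficient of $Y^{(i_1)}$ in $\Delta Q$ is a positive integer multiple of $c$, and the constant term of $\Delta Q$ is $\Delta(Q_{d-1})$.
As $\bm k$ has characteristic $0$, it follows that $\Delta Q\neq0$ and
\[
(\Delta Q)_0\ \prece\ Q_{d-1}\ \prece\ c\ \prece\ (\Delta Q)_1 .
\]
Thus $\ddeg\Delta Q\ges1$.

Since $h\in K^\x$, we can define $H\in K\{Y\}$ by $H_{\x h}=\Delta(G_{\x h})$.
Additive conjugation merely translates the variables $Y,Y',\dots$, so it commutes with $\Delta$, and
\[
H_{+a,\x h}\ =\ \big(\Delta(G_{\x h})\big)_{+a/h}\ =\ \Delta\big((G_{\x h})_{+a/h}\big)\ =\ \Delta Q .
\]
In particular $H\notin K$.
We claim that $\ddeg H_{+a,\x g_\rho}\ges1$ for all $\rho$.
If $P_{d-1}\neq0$, this follows from $h\prec g_\rho$ and Fact~\ref{conj}(3).
If $P_{d-1}=0$, it holds because the constant term $H(a)=(\Delta Q)_0$ is zero.
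So Lemma~\ref{vanish} gives $H(b_\sigma)\pconv0$ for some $(b_\sigma)$ in $K$ equivalent to $(a_\rho)$.

However, $\Delta$ raises the degree in no variable, and it lowers the total degree since $d\ges2$.
As multiplicative conjugation preserves complexity, $H$ has lower complexity than $G$.
This contradicts the minimality of $G$.
\end{proof}

\section{Main results}\label{sec:main}

\noindent
In this section $\bm k$ is linearly surjective.
A second use of Corollary~\ref{scale}, now with $d=1$, moves a pseudolimit to a zero of the minimal differential polynomial.

\begin{lem}\label{root}
Let $(a_\rho)$ be a divergent pc-sequence in $K$, let $G$ be a minimal differential polynomial of it over $K$, and let $L$ be a d-algebraically maximal immediate extension of $K$.
Then $G$ has a zero $b\in L$ with $a_\rho\pconv b$.
\end{lem}
\begin{proof}
The sequence $(a_\rho)$ is also of d-algebraic type over $L$, so it has a pseudolimit $a\in L$.
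We use the notation of \S\ref{sec:prelim} for this $a$, and put $P=G_{+a}$.
If $P_0=G(a)=0$, take $b=a$.
Otherwise, Proposition~\ref{degone} and Corollary~\ref{scale} give $h\in K^\x$ with $(P_{\x h})_1\asymp(P_{\x h})_0$ and $h\prec g_\rho$ for all $\rho$.
For large $\rho$ we then have
\[
1\ \les\ \ddeg P_{\x h}\ \les\ \ddeg P_{\x g_\rho}\ =\ 1 .
\]
By Fact~\ref{hensel}, $P_{\x h}$ has a zero $y\prece1$ in $L$.
Then $b=a+hy$ is a zero of $G$, and $b-a\prec g_\rho$ for all $\rho$, so $a_\rho\pconv b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_0$ and $L_1$ be immediate extensions of $K$ such that either
\begin{enumerate}
\item[(a)] both are maximal, or
\item[(b)] both are d-algebraic over $K$ and d-algebraically maximal.
\end{enumerate}
In either case both are d-algebraically maximal.
Zorn's lemma gives a valued differential field $F$ with $K\subseteq F\subseteq L_0$ and a $K$-embedding $F\to L_1$ that extends to no larger such field.
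Identify $F$ with its image, so that $L_0$ and $L_1$ are immediate extensions of $F$.

Suppose there is $a\in L_0\setminus F$.
Then $a$ is a pseudolimit of a divergent pc-sequence $(a_\rho)$ in $F$ \cite[Theorem~1]{kaplansky}.
If $(a_\rho)$ has a minimal differential polynomial $G$ over $F$, then Lemma~\ref{root}, applied over $F$, gives pseudolimits $b_0\in L_0$ and $b_1\in L_1$ that are zeros of $G$.
If $(a_\rho)$ is of d-transcendental type over $F$, then $a$ is d-transcendental over $F$ by Fact~\ref{ext}(1), so we are in case (a); we take $b_0=a$ and any pseudolimit $b_1\in L_1$.
Either way $b_0\notin F$, and Fact~\ref{ext} gives an isomorphism $F\langle b_0\rangle\to F\langle b_1\rangle$ over $F$, contrary to the choice of $F$.

Hence $F=L_0$.
Now $L_1$ is an immediate extension of $L_0$, d-algebraic in case (b), and so $L_1=L_0$.
\end{proof}

\noindent
The other two principal results of \cite{dpc} say that differential-henselian fields with few constants are d-algebraically maximal, and that asymptotic fields with linearly surjective residue field have unique differential-henselizations.
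They are derived in \cite[Theorems 4.3 and 4.5]{dpc} from the differential-henselian configuration property, without further conditions on $\Gamma$.
Combined with those derivations, Proposition~\ref{degone} yields both results for every value group, which recovers the corresponding theorems of \cite{pc}.

\end{document}
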